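\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\GL{{\rm GL}}
\def\gl{{\mathfrak{gl}}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\calU{\mathcal{U}}
\def\calK{\mathcal{K}}
\def\calW{\mathcal{W}}
\def\calB{\mathcal{B}}
\def\v{{\bf v}}
\def\e{{\bf e}}
\def\x{{\bf x}}
\def\z{{\bf z}}
\def\bmu{{\boldsymbol\mu}}
\def\bnu{{\boldsymbol\nu}}
\def\bga{{\boldsymbol\gamma}}
\def\bla{{\boldsymbol\lambda}}
\def\ev{{\rm ev}}
\def\od{{\rm od}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
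\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Tensor powers of unipotent characters of $\GL_n(q)$\\ and sums of nilpotent matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition $\mu$ of $n$ labels both a unipotent character $\calU^\mu$ of $\GL_n(\F_q)$ and a nilpotent orbit of $\gl_n(\C)$. We prove that a tensor product of unipotent characters contains the trivial character if and only if one can pick a matrix in each of the corresponding orbits so that the sum is zero. In a second part we determine, by explicit linear inequalities, all the unipotent constituents of $(\calU^\mu)^{\otimes k}$, for every $\mu$ and every $k\geq 2$. In particular this tensor power contains all the unipotent characters if and only if $k(n-\mu_1)\geq n-1$. For $k=2$ the last statement is a conjecture of Letellier and Nam, who had proved it for staircase partitions.
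\end{abstract}

\section{Introduction}

Let $\mu$ be a partition of $n$. We write $\chi^\mu$ for the irreducible character of the symmetric group and $\calU^\mu$ for the unipotent character of $\GL_n(\F_q)$ labelled by $\mu$, so that $\calU^{(n)}$ is trivial and $\calU^{(1^n)}$ is the Steinberg character ${\rm St}$. For a $p$-tuple $\bmu=(\mu^1,\dots,\mu^p)$ of partitions of $n$ put
$$
U_\bmu(q):=\left\langle\calU^{\mu^1}\otimes\cdots\otimes\calU^{\mu^p},1\right\rangle_{\GL_n(\F_q)}.
$$
This is a polynomial in $q$ with non-negative integer coefficients \cite{L1}, so its vanishing does not depend on $q$. For $p=3$ it is the analogue of the Kronecker coefficient $g_\bmu=\langle\chi^{\mu^1}\otimes\chi^{\mu^2}\otimes\chi^{\mu^3},1\rangle$. The study of these polynomials began with \cite{HL}, and the basic problem is to decide which of them are non-zero.

Letellier \cite{L1} showed that $U_\bmu(q)\neq0$ if $g_\bmu\neq 0$, and also if a certain vector $\v_\bmu$ is a root of a star-shaped graph. He gave a necessary and sufficient condition as well, in terms of multiplicities for symmetric groups which include the Kronecker coefficients.

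Letellier and Nam \cite{LN} proved that $\calU^\mu\otimes\calU^\mu$ contains every unipotent character when $\mu$ is a staircase partition. This is the unipotent analogue of the Saxl conjecture. They conjectured that the same holds whenever $\mu_1\leq\lceil n/2\rceil$, and that ${\rm St}$ does not occur otherwise. They checked this for $n\leq 8$ and showed that ${\rm St}$ does occur when $\mu_1\leq\lceil n/2\rceil$. Proofs of the Saxl conjecture itself and of the tensor square conjecture for symmetric groups have appeared recently \cite{O1,O2}, see also \cite{Sl}. Results of this kind give the property above only for self-conjugate $\mu$, since $\chi^\mu\otimes\chi^\mu$ contains the sign character only in that case. For the Steinberg character and for tensor squares of other characters of $\GL_n(\F_q)$, see \cite{HSTZ,LRV,MS}.

\bigskip

Say that a nilpotent matrix has \emph{type} $\mu$ if the sizes of its Jordan blocks are the lengths of the columns of $\mu$. Our first result, proved in \S\ref{s:criterion}, applies to all tuples.

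\begin{theorem}\label{thmA}
We have $U_\bmu(q)\neq 0$ if and only if there are nilpotent matrices $X_1,\dots,X_p\in\gl_n(\C)$, of types $\mu^1,\dots,\mu^p$, such that $X_1+\cdots+X_p=0$.
\end{theorem}

The proof also gives a combinatorial criterion in which no Kronecker coefficient appears (Theorem \ref{thm:criterion}). The link between tensor products and sums of adjoint orbits was established for generic tuples of characters in \cite{HLV,L2}; see \cite{Sc} for non-generic tuples of split semisimple characters. Crawley-Boevey \cite{CB2} determined when the equation above has an \emph{irreducible} solution, and we use his work. In Theorem \ref{thmA} reducible solutions are essential, and the orbits cannot be replaced by their closures.

\bigskip

In a second part we solve the matrix problem when all the types but one are equal. For a partition $\mu$ write $\mu_{>j}=\mu_{j+1}+\mu_{j+2}+\cdots$.

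\begin{theorem}\label{thmB}
Let $k\geq 2$ and let $\mu,\tau$ be partitions of $n$. Define
\begin{equation}\label{eq:nj}
n_0=n,\qquad n_j=k\,(n_{j-1}-\mu_{2j-1})-\tau_{2j}\quad(j\geq1).
\end{equation}
Then $\calU^\tau$ is a constituent of $(\calU^\mu)^{\otimes k}$ if and only if
\begin{equation}\label{eq:ineq}
n_j\geq \max\left(\mu_{>2j},\,\tau_{>2j}\right)
\end{equation}
for all $j\geq1$.
\end{theorem}

Only finitely many $j$ need to be checked: once $2j$ is at least the length of both partitions, the inequality for $j$ implies the later ones.

\begin{corollary}\label{corC}
Let $k\geq2$ and let $\mu$ be a partition of $n$. The following are equivalent.

(i) $(\calU^\mu)^{\otimes k}$ contains every unipotent character.

(ii) $(\calU^\mu)^{\otimes k}$ contains ${\rm St}$.

(iii) $k(n-\mu_1)\geq n-1$.
\end{corollary}

For $k=2$, condition (iii) reads $\mu_1\leq\lceil n/2\rceil$, so this is the conjecture of Letellier and Nam. We prove that case first, in \S\ref{s:square}, because it is used in the proof of Theorem \ref{thmB} in \S\ref{s:powers}. The necessity of (iii) also follows from the theory of character levels \cite{GLT}.

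\section{Preliminaries}

Partitions are completed by zeros, and we put $\bar\mu=(\mu_2,\mu_3,\dots)$. A \emph{multipartition} is a $p$-tuple of partitions of the same size, possibly $0$. For symmetric functions we follow \cite{Mac}. All vector spaces are finite dimensional and, unless stated otherwise, complex.

\subsection{Nilpotent matrices}\label{ss:nilp}

If $X$ is nilpotent of type $\mu$, then $\rk X^j=\mu_{>j}$, and $\mu_j$ is the number of Jordan blocks of size at least $j$. The restriction of $X$ to $\Ima X$ has type $\bar\mu$. Conversely $\mu$ is determined by $n$ and $\bar\mu$. Non-zero multiples of $X$ have type $\mu$.

We need the following theorem of Green and Klein, see \cite{Kl} and \cite[\S 2]{Fu}. Recall that the Littlewood--Richardson coefficient $c^\mu_{\nu\gamma}$ is unchanged when the three partitions are conjugated.

\begin{theorem}\label{thm:GK}
A nilpotent operator of type $\mu$ has a stable subspace of type $\nu$ with quotient of type $\gamma$ if and only if $c^\mu_{\nu\gamma}\neq0$.
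\end{theorem}

In particular the type of any subquotient is contained in $\mu$. Conversely, shortening Jordan blocks shows that every partition contained in $\mu$ is the type of a stable subspace and of a quotient.

A \emph{solution of type} $\bmu$ is a tuple $(X_1,\dots,X_p)$ of nilpotent operators of types $\mu^1,\dots,\mu^p$ with sum zero. It is \emph{triangular} if all sufficiently long products of the $X_l$ vanish. It is \emph{without common kernel} if $\bigcap_l\Ker X_l=0$.

\subsection{Roots of star-shaped graphs}\label{ss:roots}

Fix $n$. Let $\Gamma$ be the star-shaped graph with central vertex $0$ and $p$ legs, the $l$-th leg having vertices $[l,1],\dots,[l,n-1]$. We put $[l,0]=0$. Let $I$ be the set of vertices and $J=I\setminus\{0\}$. We denote by $\e_i\in\Z^I$ the simple roots, by $(\,,\,)$ the Cartan form, by $s_i(\v)=\v-(\v,\e_i)\e_i$ the simple reflections and by $\calW$ the Weyl group.

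Let $\bla=(\lambda^1,\dots,\lambda^p)$ be a tuple of sequences of $n$ integers, all with the same sum $m$. Let $\v_\bla$ be the vector with coordinate $m$ at $0$ and $\lambda^l_{>j}$ at $[l,j]$. Then
$$
(\v_\bla,\e_{[l,j]})=\lambda^l_{j+1}-\lambda^l_j,\qquad (\v_\bla,\e_0)=-\delta(\bla),\qquad\text{where }\ \delta(\bla):=(p-2)m-\sum_l\lambda^l_1 .
$$
So $s_{[l,j]}$ exchanges $\lambda^l_j$ and $\lambda^l_{j+1}$, while $s_0$ adds $\delta(\bla)$ to each $\lambda^l_1$. The \emph{fundamental region} consists of the $\v_\bla$ with $\bla$ a non-zero multipartition and $\delta(\bla)\geq0$. Its $\calW$-translates are the positive imaginary roots \cite[Chapter 5]{Kac}. Put
$$
\calK:=\{\v\in\Z^I\mid w(\v)\in\N^I\text{ for all }w\in\calW\}.
$$
This set is $\calW$-stable, and it is the set of integral points of a convex cone. An element of minimal height in a non-zero orbit of $\calK$ lies in the fundamental region. Hence $\calK$ consists of $0$ and the positive imaginary roots.

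\subsection{The preprojective algebra}\label{ss:preproj}

A \emph{module} $M$ over the preprojective algebra of $\Gamma$ consists of spaces $M_i$, $i\in I$, and maps $a_{l,j}:M_{[l,j]}\to M_{[l,j-1]}$ and $a^*_{l,j}:M_{[l,j-1]}\to M_{[l,j]}$ such that
$$
\sum_l a_{l,1}a^*_{l,1}=0,\qquad a^*_{l,j}a_{l,j}=a_{l,j+1}a^*_{l,j+1}.
$$
The last term is zero at the end of a leg. Let $S_i$ be the simple module of dimension $\e_i$. A module is \emph{nilpotent} if all its composition factors are among the $S_i$. If $M$ and $N$ have dimensions $\v$ and $\v'$, then by \cite[Lemma 1]{CB1}
\begin{equation}\label{eq:CB}
\dim\Ext^1(M,N)=\dim\Hom(M,N)+\dim\Hom(N,M)-(\v,\v').
\end{equation}

Call $M$ \emph{reduced} if $\Hom(S_i,M)=0=\Hom(M,S_i)$ for all $i\in J$. This holds if and only if all the $a_{l,j}$ are injective and all the $a^*_{l,j}$ are surjective. Indeed, if $a_{l,j+1}$ is injective, then the relation shows that $\Ker a_{l,j}\subset\Ker a^*_{l,j+1}$, so that $\Hom(S_{[l,j]},M)=\Ker a_{l,j}$. One concludes by induction from the end of the leg, and dually.

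By \cite[\S3]{CB2}, reduced modules of dimension $\v_\bmu$ therefore correspond to solutions of type $\bmu$. One has $X_l=a_{l,1}a^*_{l,1}$ and $M_{[l,j]}=\Ima X_l^j$, the map $a_{l,j}$ is the inclusion, and $a_{l,j}^*$ is given by $X_l$. Under this correspondence $\Hom(S_0,M)=\bigcap_l\Ker X_l$, and $M$ is nilpotent if and only if the solution is triangular.

\subsection{The generating function of the multiplicities}

Take $p$ sets of variables $\x_1,\dots,\x_p$ and put $s_\bmu=s_{\mu^1}(\x_1)\cdots s_{\mu^p}(\x_p)$. As we only consider sizes at most $n$, we may assume that each set has $n$ variables. We write $\x^\bla$, or $\x^{\v_\bla}$, for the monomial with exponents $\lambda^l_j$. Let $\Exp$ be the plethystic exponential, and put $U_0=1$.

\begin{theorem}[{\cite[\S\S 1.1, 1.2]{L1}}]\label{thm:L}
There are polynomials $V_\bmu(t)\in\N[t]$ such that
$$
\sum_\bmu U_\bmu(t)\,s_\bmu=\Exp\Big(\sum_{\bmu\neq0}V_\bmu(t)\,s_\bmu\Big).
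$$
The polynomial $V_\bmu(t)$ is zero if $\v_\bmu$ is not a root, equals $1$ if $\v_\bmu$ is a real root, and has positive degree if $\v_\bmu$ is an imaginary root.
\end{theorem}

We call a series \emph{positive} if its coefficients on the $s_\bmu$ lie in $\N[t]$. Products and plethystic exponentials of positive series are positive.

\section{The non-vanishing criterion}\label{s:criterion}

Let $\mathfrak g$ be the Kac--Moody algebra of $\Gamma$ and let $B(\infty)$ be its crystal, with the usual functions $\varepsilon_i$ and $\varepsilon_i^*$ \cite{Ka}. For a multipartition $\bnu$ put
$$
\calB_\bnu:=\{b\in B(\infty)\text{ of weight }-\v_\bnu\mid\varepsilon_i(b)=\varepsilon_i^*(b)=0\text{ for all }i\in J\}.
$$
We prove the following more precise form of Theorem \ref{thmA}.

\begin{theorem}\label{thm:criterion}
For a multipartition $\bmu$ of $n$ the following are equivalent.

(i) $U_\bmu(q)\neq0$.

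(ii) There is a solution of type $\bmu$.

(iii) There are multipartitions $\bnu$ and $\bga$ such that $\calB_\bnu\neq\emptyset$, $\v_\bga\in\calK$ and $c^{\mu^l}_{\nu^l\gamma^l}\neq0$ for all $l$.
\end{theorem}

Every solution is an extension of a solution without common kernel by a triangular one. We treat these two kinds separately, and then glue them.

\subsection{Triangular solutions}

\begin{proposition}\label{prop:triang}
Let $\bnu$ be a multipartition of size at most $n$. Then $U_\bnu(0)=|\calB_\bnu|$, and this number is non-zero if and only if there is a triangular solution of type $\bnu$.
\end{proposition}

\begin{proof}
The permutation character of the general linear group on flags with successive quotients of dimensions $\lambda_1,\lambda_2,\dots$ is $\sum_\nu K_{\nu\lambda}\,\calU^\nu$, where the $K_{\nu\lambda}$ are the Kostka numbers. Hence the coefficient of $\x^\bla$ in $\sum_\bnu U_\bnu(q)s_\bnu$ counts the orbits on $p$-tuples of flags of types $\lambda^1,\dots,\lambda^p$.

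Orient $\Gamma$ towards $0$. These orbits are the isomorphism classes of representations of the quiver over $\F_q$, of dimension $\v_\bla$, in which all the maps are injective. A representation has this property exactly when each of its indecomposable summands is non-zero at the vertex $0$. The Krull--Schmidt theorem and Galois descent (see \cite{Hua} and \cite[\S3]{HLV}) then give
$$
\sum_\bnu U_\bnu(t)\,s_\bnu=\Exp\Big(\sum_{v_0>0}A_\v(t)\,\x^\v\Big),
$$
where the Kac polynomial $A_\v$ counts the absolutely indecomposable representations of dimension $\v$. By Hausel's theorem \cite{H} we have $A_\v(0)=\dim\mathfrak g_\v$, and so
$$
\sum_\bnu U_\bnu(0)\,s_\bnu=\prod_{v_0>0}(1-\x^\v)^{-\dim\mathfrak g_\v}.
$$
By the Poincar\'e--Birkhoff--Witt theorem, the right-hand side is the character of the quotient of $U(\mathfrak n_-)$ by the left ideal generated by the Chevalley generators $f_i$, $i\in J$. Dividing further by the left ideal generated by $f_0^{n+1}$ gives the irreducible $\mathfrak g$-module $L(n\varpi_0)$, where $\varpi_0$ is the fundamental weight of the vertex $0$ \cite[Corollary 10.4]{Kac}. This second quotient does not affect the degrees $\v$ with $v_0\leq n$.

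The Levi subalgebra attached to $J$ has semisimple part $(\mathfrak{sl}_n)^p$. If we record the weight $n\varpi_0-\v$ by $\x^\v$, its irreducible module of highest weight $n\varpi_0-\v_\bnu$ has character $s_\bnu$. So $U_\bnu(0)$ is the multiplicity of this module in $L(n\varpi_0)$. It is therefore the number of elements of weight $n\varpi_0-\v_\bnu$ in the crystal of $L(n\varpi_0)$ with $\varepsilon_i=0$ for all $i\in J$.

That crystal is identified, compatibly with the $\varepsilon_i$, with the set of $b\in B(\infty)$ such that $\varepsilon_0^*(b)\leq n$ and $\varepsilon^*_i(b)=0$ for $i\in J$ \cite[Proposition 8.2]{Ka}. The condition $\varepsilon_0^*(b)\leq n$ is automatic in weight $-\v_\bnu$. This proves that $U_\bnu(0)=|\calB_\bnu|$.

By Kashiwara and Saito \cite[Theorem 5.3.2]{KS}, the elements of $B(\infty)$ of weight $-\v$ correspond to the irreducible components of the variety of nilpotent modules of dimension $\v$. Under this bijection $\varepsilon_i$ and $\varepsilon^*_i$ are the generic, hence minimal, values of $\dim\Hom(M,S_i)$ and $\dim\Hom(S_i,M)$. So $\calB_\bnu\neq\emptyset$ if and only if there is a reduced nilpotent module of dimension $\v_\bnu$. We conclude by \S\ref{ss:preproj}.
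\end{proof}

\subsection{Solutions without common kernel}

\begin{lemma}\label{lem:core}
For every $\beta$ in the fundamental region there is a module $N$ of dimension $\beta$ such that $\Hom(S_i,N)=0=\Hom(N,S_i)$ for all $i\in I$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2 and \S5]{CB2} there is a simple module of dimension $\beta$, which we can take for $N$, except in the two cases
$$
\beta=m\z\qquad\text{and}\qquad\beta=m\z+\e_i,\qquad m\geq2 .
$$
Here $\z$ is the minimal positive imaginary root of an extended Dynkin subgraph, and $i$ is a vertex outside this subgraph, joined to an extending vertex. Thus $(\z,\z)=0$ and $(\z,\e_i)=-1$. By the same reference there are two non-isomorphic simple modules $S,S'$ of dimension $\z$. In the first case we take $N=S^{\oplus m}$.

In the second case, (\ref{eq:CB}) gives a non-split extension $0\to S\to E\to S_i\to0$. It also gives $\Ext^1(S',S)=0$ and $\Ext^1(S',E)\neq0$. So there is an extension $0\to E\to E'\to S'\to0$ whose image in $\Ext^1(S',S_i)$ is non-zero. Then $\Hom(S_i,E')=0=\Hom(E',S_i)$, and we take $N=E'\oplus S^{\oplus(m-2)}$.
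\end{proof}

\begin{proposition}\label{prop:free}
There is a solution of type $\bga$ without common kernel if and only if $\v_\bga\in\calK$.
\end{proposition}

\begin{proof}
Call a module $M$ \emph{torsion-free} if $\Hom(S_i,M)=0$ for all $i\in I$. We use the operations which underlie the crystal structure in \cite{KS}. Let $M$ be torsion-free of dimension $\v$, and put $c=(\v,\e_i)$.

If $c>0$, then $\dim\Hom(M,S_i)\geq c$ by (\ref{eq:CB}), so $M$ has a submodule $M'$ with quotient $S_i^{\oplus c}$. If $c<0$, then $\dim\Ext^1(S_i,M)\geq-c$, and $-c$ linearly independent classes define an extension $0\to M\to M'\to S_i^{\oplus(-c)}\to0$. In both cases $M'$ is torsion-free of dimension $s_i(\v)$.

The set of dimension vectors of torsion-free modules is therefore $\calW$-stable, and so it is contained in $\calK$. A solution without common kernel gives a torsion-free module. This proves one implication.

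Conversely let $\v=\v_\bga\in\calK$ be non-zero. Write $\v=w(\beta)$ with $\beta$ in the fundamental region, and take $N$ as in Lemma \ref{lem:core}. Let $\mathcal D$ be the set of dimension vectors of torsion-free modules containing $N$. Since $\Hom(N,S_i)=0$, both operations above preserve the property of containing $N$. So $\mathcal D$ is $\calW$-stable, and $\beta\in\mathcal D\subset\beta+\N^I$. In particular there is a torsion-free module $M\supset N$ of dimension $\v$.

It remains to see that $M$ is reduced. Suppose that $\Hom(M,S_i)\neq0$ for some $i\in J$. Then $\v-\e_i\in\mathcal D$. Hence $s_i(\v-\e_i)=\v+c'\e_i\in\mathcal D$, where $c'=1-(\v,\e_i)$, and $c'\geq1$ because $\bga$ is a multipartition. Applying $w^{-1}$, we find that both $-w^{-1}(\e_i)$ and $c'w^{-1}(\e_i)$ lie in $\N^I$. This is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

\noindent\emph{(i) is equivalent to (iii).} Theorem \ref{thm:L} gives
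$$
\sum_\bmu U_\bmu(t)s_\bmu=\Big(\sum_\bnu U_\bnu(0)s_\bnu\Big)\cdot\Pi,\qquad \Pi:=\Exp\Big(\sum_{\bla\neq0}\big(V_\bla(t)-V_\bla(0)\big)s_\bla\Big).
$$
Both factors are positive. By Proposition \ref{prop:triang} it is enough to show that $s_\bga$ occurs in $\Pi$ if and only if $\v_\bga\in\calK$.

The polynomial $V_\bla(t)-V_\bla(0)$ is non-zero exactly when $\v_\bla$ is an imaginary root, which gives the `if' part. The exponent of any monomial of $s_\bla$ lies in the convex hull of the permutations of $\bla$. So if $\v_\bla\in\calK$, all the monomials of $s_\bla$ are of the form $\x^\v$ with $\v\in\calK$. As $\calK$ is closed under addition, the same is true for $\Pi$. If $s_\bga$ occurs in $\Pi$, then so does $\x^\bga$ by positivity, and thus $\v_\bga\in\calK$.

\bigskip

\noindent\emph{(ii) implies (iii).} Given a solution on $V$, let $V'$ be the subspace of vectors killed by all sufficiently long products of the $X_l$. It is stable. The solution induced on $V'$ is triangular, and the one induced on $V/V'$ is without common kernel. Let $\bnu$ and $\bga$ be their types. Then (iii) follows from Propositions \ref{prop:triang} and \ref{prop:free} and Theorem \ref{thm:GK}.

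\bigskip

\noindent\emph{(iii) implies (ii).} By the same propositions there are a triangular solution $(Y_l)$ of type $\bnu$ on a space $V'$, and a solution $(Z_l)$ of type $\bga$ without common kernel on a space $V''$. By Theorem \ref{thm:GK} there are maps $B_l:V''\to V'$ such that
$$
X_l=\begin{pmatrix}Y_l&B_l\\0&Z_l\end{pmatrix}
$$
has type $\mu^l$. For any $F_l:V''\to V'$, replacing $B_l$ by $B_l+Y_lF_l-F_lZ_l$ replaces $X_l$ by a conjugate. So we can arrange that $\sum_lB_l=0$, provided that the map
$$
\Hom(V'',V')^p\to\Hom(V'',V'),\qquad(F_l)\mapsto\sum_l(Y_lF_l-F_lZ_l)
$$
is surjective. Under the trace pairing, the annihilator of its image is the space of maps $G:V'\to V''$ with $GY_l=Z_lG$ for all $l$. The $Z_l$ induce a triangular solution on the image of such a $G$. If $G\neq0$, they would have a non-zero common kernel there. Hence $G=0$ and the map is surjective.\qed

\section{The tensor square of unipotent characters}\label{s:square}

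Unipotent characters are real, so $U_{(\mu,\mu,\tau)}(q)$ is the multiplicity of $\calU^\tau$ in $\calU^\mu\otimes\calU^\mu$. In this section $p=3$, and we use only the two real roots attached to $((1),(1),(1))$ and $((1^2),(1^2),(1^2))$. These are also the roots used in \cite{LN} for $\tau=(1^n)$. Recall Littlewood's identity \cite[I.5, Example 5]{Mac}: the plethysm $h_m[e_2]$ is the sum of the Schur functions of the partitions of $2m$ all of whose columns have even length.

\begin{lemma}\label{lem:cauchy}
Suppose that $g_{(\nu,\nu,\kappa)}\neq0$, that $s_\mu$ occurs in $s_\nu\, e_2^m$, and that $s_\tau$ occurs in $s_\kappa\, h_m[e_2]$. Then $U_{(\mu,\mu,\tau)}(q)\neq0$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:L} and positivity, it is enough to show that $s_{(\mu,\mu,\tau)}$ occurs in
$$
h_{|\nu|}\big[e_1(\x_1)e_1(\x_2)e_1(\x_3)\big]\cdot h_m\big[e_2(\x_1)e_2(\x_2)e_2(\x_3)\big].
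$$
We use the identity $h_m[FGH]=\sum g_{(\lambda,\lambda',\lambda'')}\,s_\lambda[F]\,s_{\lambda'}[G]\,s_{\lambda''}[H]$, where the sum is over triples of partitions of $m$. The first factor contains $s_{(\nu,\nu,\kappa)}$. Since $g_{(\lambda,\lambda,(m))}=1$, the second factor contains
$$
s_\lambda[e_2](\x_1)\;s_\lambda[e_2](\x_2)\;h_m[e_2](\x_3)
$$
for every partition $\lambda$ of $m$. Now $e_2^m=\sum_\lambda\chi^\lambda(1)\,s_\lambda[e_2]$. So we can choose $\lambda$ such that $s_\mu$ occurs in $s_\nu\,s_\lambda[e_2]$, and the lemma follows.
\end{proof}

Let $\mu,\tau$ be partitions of $n$ and put $r=n-\mu_1$. Let $\ev$ and $\od$ be the numbers of non-empty columns of $\tau$ of even and of odd length, and put
$$
\theta:=(\tau_2+\tau_4+\tau_6+\cdots)-r .
$$
A column of length $t$ contributes $\lfloor t/2\rfloor$ to the sum in brackets. Therefore
\begin{equation}\label{eq:theta}
2\theta=n-\od-2r=\ev-(2r-\tau_{>1}).
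\end{equation}

\begin{proposition}\label{prop:theta}
If $\tau_{>1}\leq2r$ and $\theta\leq\mu_2$, then $U_{(\mu,\mu,\tau)}(q)\neq0$.
\end{proposition}

\begin{proof}
Suppose first that $\theta\leq0$. Put $m=(n-\od)/2$, so that $m\leq r$. Then $\mu$ is dominated by $(n-m,m)$, and so $s_\mu$ occurs in $e_1^{\od}e_2^m$. Hence it occurs in $s_\nu e_2^m$ for some partition $\nu$ of $\od$. Put $\kappa=(\od)$, so that $g_{(\nu,\nu,\kappa)}=1$. Removing a box from each odd column of $\tau$ shows, by Pieri's formula, that $s_\tau$ occurs in $s_\kappa h_m[e_2]$. Thus Lemma \ref{lem:cauchy} applies.

Suppose now that $0<\theta\leq\mu_2$. Put
$$
\nu=(3\theta+\od,\,\theta),\qquad\kappa=(2\theta+\od,\,2\theta),\qquad m=r-\theta\geq0.
$$
The triples with non-zero Kronecker coefficient form a semigroup \cite{CHM}, and $g_{((3,1),(3,1),(2,2))}=1$. So $g_{(\nu,\nu,\kappa)}\neq0$.

By (\ref{eq:theta}) we have $\mu_1=\nu_1+m$, and $\mu$ contains $\nu$. We can thus pass from $\nu$ to $\mu$ in $m$ steps, each adding one box to the first row and one box to another row. So $s_\mu$ occurs in $s_\nu e_2^m$.

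By (\ref{eq:theta}) we also have $2\theta\leq\ev$. In a nilpotent operator of type $\tau$, take a stable line in each Jordan block of odd size, and a stable plane in $2\theta$ of the blocks of even size. Their sum has type $\kappa$, and the quotient has only blocks of even size. By Theorem \ref{thm:GK}, $s_\tau$ occurs in $s_\kappa h_m[e_2]$. Thus Lemma \ref{lem:cauchy} applies again.
\end{proof}

\begin{theorem}[The conjecture of Letellier and Nam]\label{thm:LN}
If $\mu_1\leq\lceil n/2\rceil$, then $U_{(\mu,\mu,\tau)}(q)\neq0$ for every partition $\tau$ of $n$. Equivalently, every nilpotent $n\times n$ matrix is a sum of two nilpotent matrices of type $\mu$. If $\mu_1>\lceil n/2\rceil$, then $U_{(\mu,\mu,(1^n))}(q)=0$.
\end{theorem}

\begin{proof}
In the first case $r\geq\lfloor n/2\rfloor$. So $\tau_{>1}\leq n-1\leq2r$ and $\theta\leq0$, and Proposition \ref{prop:theta} applies. The reformulation is Theorem \ref{thmA}. In the second case $2r<n-1$. A matrix of rank $n-1$ is then not a sum of two matrices of rank $r$, and we conclude by Theorem \ref{thmA}.
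\end{proof}

\section{The tensor powers of unipotent characters}\label{s:powers}

Fix $k\geq2$. Say that a pair $(\mu,\tau)$ of partitions of $n$ is \emph{$k$-realisable} if a nilpotent operator of type $\tau$ is a sum of $k$ nilpotent operators of type $\mu$. By Theorem \ref{thmA}, this holds if and only if $\calU^\tau$ occurs in $(\calU^\mu)^{\otimes k}$. So we must show that it is equivalent to (\ref{eq:ineq}).

\subsection{The inequalities are necessary}

For the induction we allow summands of different types.

\begin{proposition}\label{prop:nec}
Let $X_1,\dots,X_k$ be nilpotent operators of types $\lambda^1,\dots,\lambda^k$ on a space $V$ of dimension $n$. Suppose that their sum $T$ is nilpotent of type $\tau$. Let $\mu$ be the sequence of rational numbers $(\lambda^1+\cdots+\lambda^k)/k$, and define the $n_j$ by (\ref{eq:nj}). Then (\ref{eq:ineq}) holds for all $j\geq0$.
\end{proposition}

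\begin{proof}
We use an easy part of Flanders' comparison of $\varphi\psi$ with $\psi\varphi$ \cite{Fl}. Let $\varphi,\psi$ be linear maps in opposite directions, with $\varphi\psi$ nilpotent of type $\lambda$. Then $\psi\varphi$ is nilpotent and its type contains $\bar\lambda$. Indeed $\Ima\psi$ is stable under $\psi\varphi$, and $\varphi$ maps it onto $\Ima\varphi\psi$, intertwining the two operators.

Put $W_i=\Ima X_i$, and let $W$ be the external direct sum of the $W_i$, with projections $\pi_i$. Let $a:W\to V$ be the sum map and let $b=(X_1,\dots,X_k):V\to W$. Then $ab=T$, so the type of $R:=ba$ contains $\bar\tau$. Put
$$
V'=\Ima R,\qquad T'=R|_{V'},\qquad X_i'=R\,\pi_i|_{V'} .
$$
Then $T'=X_1'+\cdots+X_k'$, the type $\tau'$ of $T'$ contains $(\tau_3,\tau_4,\dots)$, and
$$
\dim V'=\dim W-\dim\Ker R\leq k(n-\mu_1)-\tau_2=n_1 .
$$
Now take $\varphi=\pi_i|_{V'}$ and $\psi=R|_{W_i}$. Then $\varphi\psi=X_i|_{W_i}$ and $\psi\varphi=X_i'$. So $X_i'$ is nilpotent, and its type contains $(\lambda^i_3,\lambda^i_4,\dots)$.

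Let $\mu'$ and $n_j'$ be attached to $(X_1',\dots,X_k')$. We have $n_0'\leq n_1$, $\mu'_i\geq\mu_{i+2}$ and $\tau'_i\geq\tau_{i+2}$. Hence $n'_j\leq n_{j+1}$ for all $j$, by (\ref{eq:nj}). So the $j$-th inequality for the $X_i'$ implies the $(j+1)$-th inequality for the $X_i$. The case $j=0$ is trivial, and the proposition follows by induction on $j$.
\end{proof}

\subsection{Plan of the proof of sufficiency}

For partitions $\mu,\tau$ of $n$ we put
$$
r=n-\mu_1,\qquad u=n_1=kr-\tau_2,\qquad f=u-\tau_{>2}=kr-\tau_{>1},\qquad h=u-\mu_{>2}.
$$
For $j=1$, the inequality (\ref{eq:ineq}) says that $f\geq0$ and $h\geq0$. Call $(\mu,\tau)$ \emph{$k$-admissible} if $f\geq0$, $h\geq0$, and at least one of the following holds:

\medskip

(A) the inequality (\ref{eq:ineq}) holds for all $j\geq2$;

(B) $h\geq\mu_3-\mu_4-1$.

\medskip

\noindent Note that $\mu_3-\mu_4$ is the number of columns of length $2$ of $\bar\mu$. If $u\geq r$ then $h\geq\mu_2$, so that
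\begin{equation}\label{eq:adm}
\tau_{>1}\leq kr\ \text{ and }\ \tau_2\leq(k-1)r\quad\Longrightarrow\quad(\mu,\tau)\text{ is $k$-admissible.}
\end{equation}
Together with Proposition \ref{prop:nec}, the next result proves Theorem \ref{thmB}.

\begin{proposition}\label{prop:suff}
Every $k$-admissible pair is $k$-realisable.
\end{proposition}

We argue by induction on $k$ and, for fixed $k$, on $n$. Since $X=\frac12X+\frac12X$, a $k$-realisable pair is $(k+1)$-realisable. So Theorem \ref{thm:LN} allows us to assume that $n>2r$. We may also assume that $r\geq1$, since $r=0$ forces $\tau=\mu=(n)$. There are four cases:

\medskip

(1) $k=2$ and $f>0$;

(2) $k=2$, $f=0$ and $u\geq r$;

(3) $k\geq3$ and $u\geq r$;

(4) $u<r$, and either $k\geq3$ or $f=0$.

\medskip

\noindent Throughout, $T$ is a nilpotent operator of type $\tau$ on a space $V$. The last three cases use the following two lemmas.

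For a subspace $K\subset\Ker T$, put $W=V/K$ and let $R$ be the operator induced by $T$ on $W$. Let $b:V\to W$ be the projection and let $a:W\to V$ be defined by $ab=T$. Then $ba=R$ and $\Ker a=(\Ker T)/K\subset\Ker R$.

\begin{lemma}\label{lem:blocks}
Let $W=\bigoplus_iW_i$ be a decomposition, with projections $\pi_i$, whose diagonal blocks $D_i=\pi_iR|_{W_i}$ are nilpotent. Then the operators $X_i=a\pi_ib$ are nilpotent with sum $T$, and $X_i|_{\Ima X_i}$ is a quotient of $D_i$. If $D_i$ has type $\bar\mu$ and $W_i\cap\Ker a=0$, then $X_i$ has type $\mu$.
\end{lemma}

\begin{proof}
Since $b$ is surjective we have $\Ima X_i=a(W_i)$. Moreover $X_ia=aD_i$ on $W_i$.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $R$ be a nilpotent operator of rank at least $r$ on a space $W$ of dimension at least $2r$. There are a stable subspace $W^0$ of dimension $2r$ and a strictly upper triangular matrix $P\in\gl_r(\C)$ with the following property. For every $Z\in\gl_r(\C)$, the matrix of $R|_{W^0}$ in a suitable basis is of the form
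$$
\begin{pmatrix}Z&*\\1&P-Z\end{pmatrix}.
$$
\end{lemma}

\begin{proof}
We first find $w_1,\dots,w_r$ such that the $2r$ vectors $w_i,Rw_i$ are linearly independent, and $R^2w_i$ lies in the span of the $w_j,Rw_j$ with $j<i$. Choose $w_1\in\Ker R^2\setminus\Ker R$, and choose it outside $\Ima R$ if possible. By induction on $r$, it is enough to show that $R$ has rank at least $r-1$ on $W/\langle w_1,Rw_1\rangle$.

If $w_1\notin\Ima R$, the rank drops by $1$. Otherwise $\Ker R^2\subset\Ima R$, so all the Jordan blocks have size at least $3$. Then $\rk R\geq\frac23\dim W>r$, and the rank drops by $2$. In both cases the claim holds.

Let $W^0$ be the span of these vectors. In the basis $w_1,\dots,w_r,Rw_1,\dots,Rw_r$, the matrix of $R|_{W^0}$ is $\left(\begin{smallmatrix}0&*\\1&P\end{smallmatrix}\right)$ with $P$ strictly upper triangular. It remains to conjugate by $\left(\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right)$.
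\end{proof}

\subsection{The case $k=2$ and $f>0$}

We use the notation of \S\ref{s:square}. By (\ref{eq:theta}) we have $2\theta=\ev-f$. By Proposition \ref{prop:theta} we may assume that $\theta>\mu_2$. In particular $f<\ev\leq\tau_2$.

\bigskip

\noindent\emph{Suppose first that $\mu_2+\tau_2\leq r$.} Consider the partitions $\sigma$ with $\sigma_1=\tau_2$ and $\tau_{j+1}\leq\sigma_j\leq\tau_j$ for all $j$. Their sizes take every value from $\tau_{>1}$ to $\tau_{>1}+\tau_2$. So we can choose one of size $\tau_{>1}+f=2r$. Put $\bga=((r,\bar\mu),(r,\bar\mu),\sigma)$, so that $\delta(\bga)=-\tau_2$. Applying $s_0$ and reordering the third sequence, we obtain the multipartition
$$
\big((r-\tau_2,\bar\mu),\,(r-\tau_2,\bar\mu),\,\bar\sigma\big).
$$
For it we have $\delta=\tau_2-\sigma_2\geq0$. Hence $\v_\bga\in\calK$.

Let $\bnu=((n-2r),(n-2r),(n-2r))$. The zero matrices form a triangular solution of type $\bnu$, so $\calB_\bnu\neq\emptyset$. By Pieri's formula, $(\mu,\mu,\tau)$ satisfies condition (iii) of Theorem \ref{thm:criterion}, and we are done.

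\bigskip

\noindent\emph{Suppose now that $\mu_2+\tau_2>r$.} Let $\eta=\tau_2-\tau_3$ be the number of Jordan blocks of $T$ of size $2$. Summing over the sizes $t\geq2$ of the blocks of $T$, we get
$$
f+\ev-2\eta\;\leq\; f+\sum(t-3)\;=\;2(r-\tau_2)\;<\;2\theta\;=\;\ev-f .
$$
So $f<\eta$. Since $\eta\leq\tau_{>1}=2r-f$, we also have $f<r$.

Remove $f$ boxes from $\bar\mu$, one at a time. Take each box from a shortest column among those of length at least $2$, or from any column when there is no such column. Let $\alpha$ be the resulting partition of $r-f$, and put
$$
\mu^-=(\mu_1-f,\,\alpha),\qquad\tau^-=(\tau_1-f,\,\tau_2-f,\,\tau_3,\dots).
$$
These are partitions of $n-2f$, because $\mu_1>r$ and $f<\eta$. For the new pair we have
$$
r^-=r-f,\qquad u^-=\tau_{>2},\qquad f^-=0,\qquad h^-=\tau_{>2}-\max(\mu_{>2}-f,0)\geq0,
$$
where the last inequality follows from $h=\tau_{>2}-\mu_{>2}+f\geq0$.

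We claim that the new pair is $2$-admissible. If $f\leq\mu_3-\mu_4$, then $\mu^-=(\mu_1-f,\mu_2,\mu_3-f,\mu_4,\dots)$. In that case $h^-=h$ and $n^-_j=n_j$ for $j\geq2$, so each of (A) and (B) passes to the new pair. If $f>\mu_3-\mu_4$, then $\alpha$ has at most one column of length $2$, and (B) holds.

By induction there are nilpotent operators $X_0,Y_0$ of type $\mu^-$ on a space $V_0$ whose sum has type $\tau^-$. As $f^-=0$, this sum has rank $\rk X_0+\rk Y_0$. Therefore
$$
\Ima X_0\cap\Ima Y_0=0 .
$$
Since $\alpha\subset\bar\mu$, an operator of type $\bar\mu$ has a quotient of type $\alpha$. So there are a nilpotent operator $N$ on $\C^f$, and maps $\beta_1:\Ima X_0\to\C^f$ and $\beta_2:\Ima Y_0\to\C^f$, such that
$$
\begin{pmatrix}N&\beta_1\\0&X_0|_{\Ima X_0}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}N&\beta_2\\0&-Y_0|_{\Ima Y_0}\end{pmatrix}
$$
both have type $\bar\mu$. Choose $\beta:V_0\to\C^f$ extending both $\beta_1$ and $\beta_2$. On $\C^f\oplus\C^f\oplus V_0$ define
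$$
X(x,y,v)=(Nx+y+\beta v,\;0,\;X_0v),\qquad Y(x,y,v)=(-Nx+y-\beta v,\;0,\;Y_0v).
$$
Their images are $\C^f\oplus0\oplus\Ima X_0$ and $\C^f\oplus0\oplus\Ima Y_0$. On these images $X$ and $-Y$ act by the two matrices above. So $X$ and $Y$ have type $\mu$. Finally $X+Y$ is the direct sum of $X_0+Y_0$ and of $f$ Jordan blocks of size $2$, so it has type $\tau$.

\subsection{The case $k=2$, $f=0$ and $u\geq r$}

Here $2\theta=\ev\leq\tau_2\leq r$. If $\mu_2\geq r/2$, we conclude by Proposition \ref{prop:theta}. Otherwise Theorem \ref{thm:LN} applies to the partition $\bar\mu$ of $r$.

Take $K=\Ker T$. Then $a$ is injective, $\dim W=2r$, and $R$ has rank $\tau_{>2}=u\geq r$. So Lemma \ref{lem:flag} applies with $W^0=W$. By Theorem \ref{thm:LN} we can choose $Z$ such that $Z$ and $P-Z$ are both nilpotent of type $\bar\mu$. Lemma \ref{lem:blocks} then writes $T$ as a sum of two operators of type $\mu$.

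\subsection{The case $k\geq3$ and $u\geq r$}

If $\tau_{>1}\leq r$, then $(\mu,\tau)$ is $(k-1)$-admissible by (\ref{eq:adm}), and we are done by induction. So assume that $\tau_{>1}>r$.

Put $d=\min(n,kr)$, so that $d\geq2r$ and $d\geq\tau_{>1}$. Choose $K\subset\Ker T$ of dimension $n-d$ with $K\cap\Ima T$ as small as possible. Then $\dim W=d$ and
$$
\rk R=\min(\tau_{>1},\,d-\tau_2)\geq r ,
$$
because $d-\tau_2$ equals either $u$ or $n-\tau_2$, and $n-\tau_2\geq\tau_{>1}$.

Apply Lemma \ref{lem:flag} with $Z$ strictly upper triangular of type $\bar\mu$. Let $W^0=W_1\oplus W_1'$ be the decomposition given by the basis. Choose a complement $C$ of $W^0$ in $W$ and put $W_2=W_1'\oplus C$. The diagonal blocks of $R$ for $W=W_1\oplus W_2$ are
$$
D_1=Z,\qquad D_2=\begin{pmatrix}P-Z&B\\0&R''\end{pmatrix},
$$
where $R''$ is induced by $R$ on $W/W^0$. Both are nilpotent.

The block of $R$ from $W_1$ to $W_1'$ is the identity matrix. So replacing $C$ by the graph of a map $F:C\to W_1$ replaces $B$ by $B+F$, and leaves the other entries of $D_1$ and $D_2$ unchanged. We may thus assume that $B$ has the maximal rank $\min(r,d-2r)$. Then
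$$
\dim\Ker D_2\leq d-r-\min(r,d-2r)=\max(d-2r,\,r)\leq(k-2)r .
$$
Moreover $R$ is injective on $W_1$, so $W_1\cap\Ker a=0$.

Lemma \ref{lem:blocks} gives $T=X_1+X_2$, with $X_1$ of type $\mu$ and $X_2$ nilpotent of some type $\lambda$ such that $\bar\lambda$ is contained in the type of $D_2$. Hence $\lambda_{>1}\leq d-r\leq(k-1)r$ and $\lambda_2\leq(k-2)r$. By (\ref{eq:adm}) the pair $(\mu,\lambda)$ is $(k-1)$-admissible. By induction $X_2$ is a sum of $k-1$ operators of type $\mu$.

\subsection{The case $u<r$, with $k\geq3$ or $f=0$}

Since $u\leq r-1$ and $r\geq1$, we have
\begin{align}
\tau_2-\tau_3&\geq(kr-u)-(u-f)\geq(k-2)r+2+f\geq k+f,\label{eq:many}\\
\mu_1-\mu_2&\geq n-2r\geq2\tau_2-2r\geq2(k-2)r+2\geq2k-2.\nonumber
\end{align}

\noindent\emph{Suppose first that $\mu_2>\mu_3$.} By these inequalities,
$$
\mu^-=(\mu_1-2k+1,\,\mu_2-1,\,\mu_3,\dots)\qquad\text{and}\qquad\tau^-=(\tau_1-k,\,\tau_2-k,\,\tau_3,\dots)
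$$
are partitions of $n-2k$. The numbers $f$, $h$ and $n_j$ for $j\geq1$ are the same for $(\mu^-,\tau^-)$ as for $(\mu,\tau)$. So $(\mu^-,\tau^-)$ is $k$-admissible, and it is $k$-realisable by induction. The pair $((2k-1,1),(k,k))$ is also $k$-realisable, since a direct sum of $k$ Jordan blocks of size $2$ is a sum of $k$ nilpotent operators of rank one. Types add under direct sums, so $(\mu,\tau)$ is $k$-realisable.

\bigskip

\noindent\emph{Suppose now that $\mu_2=\mu_3$.} Then $\bar\mu$ has $\mu_2$ columns, all of length at least $2$, and $h<r-\mu_{>2}=\mu_2$. Let $\mu'$ be obtained from $\bar\mu$ by shortening every column by one, except for $h$ shortest columns. Put $\tau'=(\tau_3+f,\tau_4,\dots)$. Both $\mu'$ and $\tau'$ are partitions of $u$.

We claim that $(\mu',\tau')$ is $k$-realisable. If (B) holds, then $\mu'$ has at most one column of length $1$. So $\mu_1'\leq\lceil u/2\rceil$, and Theorem \ref{thm:LN} applies. If (B) fails, then (A) holds and $\mu'=(\mu_3,\mu_4+h,\mu_5,\dots)$. For all $j\geq1$ we then have
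$$
n_j'=n_{j+1},\qquad\mu'_{>2j}=\mu_{>2j+2},\qquad\tau'_{>2j}=\tau_{>2j+2}.
$$
So $(\mu',\tau')$ is $k$-admissible, and the claim follows by induction because $u<n$.

Write $T'=X_1'+\cdots+X_k'$ on a space $V'$ of dimension $u$, with $T'$ of type $\tau'$ and each $X_i'$ of type $\mu'$. Let $D_i$ be an operator of type $\bar\mu$ on a space $W_i$. As $\mu'$ is obtained by shortening some Jordan blocks of $D_i$ by one, we can identify $X_i'$ in two ways. It is the operator induced by $D_i$ on the quotient by a subspace of $\Ker D_i$. It is also the restriction of $D_i$ to a subspace containing $\Ima D_i$. We use the first description for $i=1$ and the second for $i\geq2$. This gives maps $\varphi_i:V'\to W_i$ and $\psi_i:W_i\to V'$ with
$$
\psi_i\varphi_i=X_i',\qquad\varphi_i\psi_i=D_i,
$$
such that $\psi_1$ is surjective and $\varphi_2,\dots,\varphi_k$ are injective.

Let $\varphi:V'\to\bigoplus_iW_i$ and $\psi:\bigoplus_iW_i\to V'$ be the maps with these components, and put $R'=\varphi\psi$. The diagonal blocks of $R'$ are the $D_i$. Since $\varphi$ is injective and $\psi$ is surjective, we have $\Ima R'=\varphi(V')$, and $R'$ acts on it as $\psi\varphi=T'$. So $R'$ is nilpotent of type
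$$
(kr-u,\,\tau')=(\tau_2,\,\tau_3+f,\,\tau_4,\dots).
$$
If $k\geq3$, then $W_i\cap\Ima R'=0$ for every $i$, because some $\varphi_j$ with $j\neq i$ is injective.

By (\ref{eq:many}), $T$ has at least $f$ Jordan blocks of size $2$. Set aside $f$ of them, and let $K$ be the sum of the kernels of all the other blocks. The operator $R$ on $W=V/K$ has the same type as $R'$, so we may identify $(W,R)$ with $(\bigoplus_iW_i,R')$. The space $\Ker a$ is the image in $W$ of the kernels of the blocks set aside. It has dimension $f$ and lies in $\Ima R$. Since $k\geq3$ or $f=0$, it meets every $W_i$ trivially. By Lemma \ref{lem:blocks}, $T$ is a sum of $k$ operators of type $\mu$.

This completes the proof of Proposition \ref{prop:suff} and of Theorem \ref{thmB}.\qed

\subsection{Consequences and examples}

\begin{proof}[Proof of Corollary \ref{corC}]
Clearly (i) implies (ii). For $\tau=(1^n)$ the inequality $f\geq0$ is condition (iii), so (ii) implies (iii). For $k=2$, (iii) implies (i) by Theorem \ref{thm:LN}. Assume (iii) with $k\geq3$ and $n\geq2$, so that $r\geq1$. Every partition $\tau$ of $n$ satisfies $\tau_{>1}\leq n-1\leq kr$ and $\tau_2\leq(kr+1)/2\leq(k-1)r$. We conclude by (\ref{eq:adm}) and Proposition \ref{prop:suff}.
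\end{proof}

The inequalities (\ref{eq:ineq}) are linear and homogeneous in $(\mu,\tau)$. Together with Proposition \ref{prop:nec}, this gives the following.

\begin{corollary}\label{cor:sat}
Let $k\geq2$.

(i) (Saturation.) If $\calU^{N\tau}$ occurs in $(\calU^{N\mu})^{\otimes k}$ for some $N\geq1$, then $\calU^\tau$ occurs in $(\calU^\mu)^{\otimes k}$.

(ii) If $\lambda^1+\cdots+\lambda^k=k\mu$ for a partition $\mu$, then every unipotent constituent of $\calU^{\lambda^1}\otimes\cdots\otimes\calU^{\lambda^k}$ occurs in $(\calU^\mu)^{\otimes k}$.
\end{corollary}

The analogue of (i) for Kronecker coefficients is false, since $g_{((1^2),(1^2),(1^2))}=0$ while $g_{((2^2),(2^2),(2^2))}=1$.

\begin{example}
Let $k=2$ and $\mu=(n-2,1,1)$. Then $n_1=4-\tau_2$, and the inequality for $j=1$ says that $\tau_1\geq n-4$ and $\tau_2\leq3$. The other inequalities follow from these two, which therefore describe all the unipotent constituents of $\calU^\mu\otimes\calU^\mu$.
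\end{example}

\begin{example}
Let $k=2$ and $\mu=(n-4,2,2)$ with $n\geq14$. For both $\tau=(n-8,6,2)$ and $\tau=(n-8,6,1,1)$ we have $n_1=2=\mu_{>2}=\tau_{>2}$. For the first partition $n_2=0$, so $\calU^\tau$ occurs in $\calU^\mu\otimes\calU^\mu$. For the second $n_2=-1$, so it does not occur. Thus the inequality for $j=1$ is not enough in general.
\end{example}

\begin{remark}
Theorem \ref{thm:criterion} decides the vanishing of $U_\bmu(q)$ for every multipartition, but we have obtained explicit inequalities only for tensor powers. We do not know whether saturation holds for arbitrary multipartitions. Nor do we know whether $U_\bmu(q)\neq0$ implies $U_\bmu(0)\neq0$. By Proposition \ref{prop:triang}, this asks whether the existence of a solution of type $\bmu$ implies that of a triangular one.
\end{remark}

\end{document}
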